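\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spr}[2]{\langle#1,#2\rangle}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
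\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\title{Uniform approximation of the integrated density of states\\ on sofic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random Hamiltonians with independent edge weights on finitely generated sofic groups. Schumacher and Schwarzenberger proved, under a moment condition, that the eigenvalue counting functions of the finite approximations converge weakly. We remove the moment condition and show that the convergence is almost surely uniform in the energy, for arbitrary distributions, unless the operator is a locally finite perturbation of a deterministic operator of infinite range. This exception is needed on every infinite sofic group. The main tool is a bound on the number of small singular values of sparse matrices with entries in an arbitrary finite subset of $\CC$. It extends L\"uck approximation with complex coefficients from sofic groups to Benjamini--Schramm convergent sequences. It also settles uniform convergence for correlated finite-state models with real or complex coefficients.
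\end{abstract}

\section{Introduction}

The \emph{integrated density of states} (IDS) of a self-adjoint operator counts the states per unit volume below a given energy. Suppose that $A$ is a random operator on a group $G$ with translation invariant law. There are two natural ways to make this notion precise. One is the \emph{spectral distribution function}
\begin{equation}\label{eq:SDF}
 \bar N(\lambda):=\EE\,\spr{\delta_\id}{\mathbf 1_{(-\infty,\lambda]}(A)\delta_\id}.
\end{equation}
The other is the limit of the normalized eigenvalue counting functions $N_r$ of finite matrices $A_r$ which resemble $A$ locally. Such matrices are available when $G$ is sofic. Schumacher and Schwarzenberger \cite{SS} proved that $N_r(\lambda)\to\bar N(\lambda)$ at the continuity points of $\bar N$. Their result covers deterministic operators, and it holds almost surely for random Hamiltonians with independent weights which satisfy a moment condition.

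This says nothing about $N_r$ at the jumps of $\bar N$. The jumps are the dimensions per site of the eigenspaces of $A$, and they are typical of percolation models. We therefore ask:
\begin{enumerate}[(a)]
\item Is the moment condition needed?
\item Does $N_r$ converge to $\bar N$ at all energies, and uniformly?
\end{enumerate}

On amenable groups question (b) has a positive answer for wide classes of operators, see \cite{LV,ASV,SSV}, and \cite{Ve} for amenable random networks. These results rest on sets with small boundary. Beyond amenability the known results are arithmetic. L\"uck \cite{Lu} treated deterministic operators of finite range with integer coefficients on residually finite groups. His method was carried over to sofic groups by Elek and Szab\'o \cite{ES}, to algebraic coefficients on these groups by Thom \cite{Th}, and to Benjamini--Schramm convergent graphs with integer weights by Ab\'ert, Thom and Vir\'ag \cite{ATV}. Jaikin-Zapirain \cite{Ja} proved the approximation theorem for deterministic operators of finite range on sofic groups with arbitrary complex coefficients. For random operators the best result we know is due to Donoso-Echenique, Pogorzelski and Schr\"odl-Baumann \cite{DPS}. They obtain uniform convergence when the matrix elements take finitely many rational values. They leave open the case of real or complex values, even finitely many.

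In this paper we answer both questions. For weak convergence it suffices that the matrix defines an operator on the finitely supported functions. The convergence is almost surely uniform unless $A$ has a \emph{deterministic tail}. This means that all but finitely many weights at each vertex agree with those of a fixed convolution operator of infinite range. These statements form our main result, Theorem~\ref{thm:main}. No arithmetic or regularity assumption is made on the distributions. In particular the theorem covers every Anderson model and every locally finite long-range percolation model with independent weights. For deterministic tails the answer to (b) can be negative, on every infinite sofic group (Theorem~\ref{thm:counter}). We do not classify the deterministic tails for which this happens, and we give no rate of convergence.

The paper is organized as follows. Section~\ref{sec:det} shows that sparse matrices with entries in a fixed finite set have uniformly few small non-zero singular values (Theorem~\ref{thm:sing}). This contains the approximation theorems of \cite{Ja} and \cite{ATV}, and the proof uses neither of them. In Section~\ref{sec:ops} we construct the random operators and prove that $\bar N$ is continuous if there is an infinite amount of randomness at each vertex. In Section~\ref{sec:local} a sampling argument takes us from finitely many values to arbitrary distributions. Convergence in mean and almost sure convergence follow in Sections~\ref{sec:mean} and~\ref{sec:as}. Section~\ref{sec:exa} contains the applications, among them the solution of the problem from \cite{DPS} (Theorem~\ref{thm:corr}), and the counterexamples.

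\subsection{Setting and Notation}

Throughout, $G$ is an infinite group with a finite symmetric generating set $S$. The Cayley graph has an edge from $x$ to $y$, labeled $xy^{-1}$, whenever $xy^{-1}\in S$. We write $B_R$ for its ball of radius $R$ around $\id$, and $D_0\subseteq\ell^2(G)$ for the finitely supported functions.

\begin{Definition}
A \emph{sofic approximation} of $G$ is a sequence of finite $S$-labeled graphs $\Gamma_r=(V_r,E_r)$ with non-empty subsets $V_r^{(0)}\subseteq V_r$ such that
\begin{enumerate}[({S}1)]
\item for each $v\in V_r^{(0)}$ there is an isomorphism of labeled graphs $\psi_v$ from the ball $B_r(v)$ in $\Gamma_r$ onto $B_r$, with $\psi_v(v)=\id$;
\item $\abs{V_r^{(0)}}/\abs{V_r}\to1$.
\end{enumerate}
\end{Definition}

We fix a sofic approximation. Since $G$ is infinite, $\abs{V_r}\ge r$. For a Hermitian matrix $H$ of size $n$, let $N_H(\lambda)$ be the number of eigenvalues in $(-\infty,\lambda]$, divided by $n$. Eigenvalues and singular values are counted with multiplicity. By interlacing,
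\begin{equation}\label{eq:rank}
 \norm{N_H-N_{H'}}_\infty\le\rk(H-H')/n .
\end{equation}
For the distribution function $N$ of a probability measure we set
\[
 \osc(N;\lambda,\eta):=N(\lambda+\eta)-N(\lambda)+N(\lambda-)-N(\lambda-\eta).
\]
This is the mass of the punctured interval $(\lambda-\eta,\lambda+\eta]\setminus\{\lambda\}$. It changes by at most $4\norm{N-N'}_\infty$ when $N$ is replaced by $N'$. We will use the following standard criterion.

\begin{Lemma}\label{la:polya}
Let $N_r,N$ be distribution functions of probability measures with $N_r\to N$ weakly. Each of the following conditions implies $\norm{N_r-N}_\infty\to0$.
\begin{enumerate}[(i)]
\item $N_r(\lambda)\to N(\lambda)$ and $N_r(\lambda-)\to N(\lambda-)$ at every jump $\lambda$ of $N$.
\item $\lim_{\eta\to0}\limsup_{r\to\infty}\osc(N_r;\lambda,\eta)=0$ for every $\lambda\in\RR$.
\end{enumerate}
\end{Lemma}
\begin{proof}
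Under (i), both limits hold for all $\lambda$. Apply this at the $j/m$-quantiles of $N$, $0<j<m$. Monotonicity gives $\limsup_r\norm{N_r-N}_\infty\le1/m$ for every $m$. To deduce (i) from (ii), note that
\[
 \abs{N_r(\lambda)-N(\lambda)}\le\abs{N_r(\lambda+\eta)-N(\lambda+\eta)}+\osc(N_r;\lambda,\eta)+\osc(N;\lambda,\eta).
\]
The left limits satisfy the same bound with $\lambda-\eta$. Let $r\to\infty$, and then $\eta\to0$ through values for which $N$ is continuous at $\lambda\pm\eta$.
\end{proof}

\section{Deterministic approximation results}\label{sec:det}

Let $F\subseteq\CC$ be finite and $D\in\NN$. We denote by $\cM(F,D)$ the set of square matrices, of any size, which have entries in $F\cup\{0\}$ and at most $D$ non-zero entries in each row and each column.

\begin{Theorem}\label{thm:sing}
For every $\epsilon>0$ there is $\eta=\eta(F,D,\epsilon)>0$ such that every $M\in\cM(F,D)$ of size $n$ has at most $\epsilon n$ singular values in $(0,\eta]$.
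\end{Theorem}

For $F\subseteq\ZZ$ this is L\"uck's estimate, which comes from the fact that a non-zero integer has modulus at least one. We need a substitute for this fact at transcendental points. For $P\in\CC[t_1,\dots,t_k]\setminus\{0\}$, let $\norm P$ be the sum of the moduli of the coefficients and $\deg P$ the total degree. Given $\theta\in\CC^k$, put
\[
 s(P):=\deg P+\log\norm P,\qquad
 \abs P_\eta:=\max\{\abs{P(t)}:\abs{t_i-\theta_i}\le\eta\text{ for all }i\}.
\]

\begin{Lemma}\label{la:poly}
Let $k\ge0$ and let $\theta_1,\dots,\theta_k$ be algebraically independent over $\QQ$. For every $\epsilon>0$ there is $\eta_0\in(0,1)$ such that
\begin{equation}\label{eq:poly}
 \abs P_\eta\ge\eta^{\epsilon s(P)}
 \qquad\text{for all }0<\eta\le\eta_0\text{ and all }P\in\ZZ[t_1,\dots,t_k]\setminus\{0\}.
\end{equation}
\end{Lemma}

We eliminate one variable at a time by a resultant, in the manner of Gelfond's transcendence method \cite{Ge}. The proof in \cite{Ja} is also an induction over the field of coefficients. Our resultant of $P$ with its own derivative is an elementary counterpart of the centralizer dimension used there.

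\begin{proof}
For $k=0$ we have $\abs P_\eta\ge1$. Let $k\ge1$ and assume the lemma for $(\theta_1,\dots,\theta_{k-1})$. Below, ``$\eta$ small'' always means small in terms of $\theta$ and $\epsilon$ only.

We first reduce to irreducible polynomials. The Mahler measure $\mathsf M$ is multiplicative, and by \cite{Ma} every complex polynomial $Q$ in $k$ variables satisfies
\[
 \mathsf M(Q)\le\max_{\abs{z_i}\le1}\abs{Q(z)}\le\norm Q\le2^{k\deg Q}\,\mathsf M(Q).
\]
Let $P=\pm\prod_jP_j$ be the factorization in $\ZZ[t]$. Applying these inequalities to the $P_j(z)$ and to the $P_j(\theta+\eta z)$ gives
\[
 \sum\nolimits_js(P_j)\le(k+1)s(P),\qquad
 \abs P_\eta\ge2^{-ks(P)}\prod\nolimits_j\abs{P_j}_\eta .
\]
If all $P_j$ satisfy \eqref{eq:poly} and $\eta^\epsilon\le2^{-k}$, then $\abs P_\eta\ge\eta^{(k+2)\epsilon s(P)}$. As $\epsilon$ is arbitrary, it suffices to treat irreducible $P$.

Only finitely many irreducible $P$ have $s(P)<2/\epsilon$. Each has $s(P)>0$ and $\abs P_\eta\ge\abs{P(\theta)}>0$, so they satisfy \eqref{eq:poly} for small $\eta$. Suppose then that $P$ is irreducible, $s:=s(P)\ge2/\epsilon$, and $\abs P_\eta<\eta^{\epsilon s}$. Put $\ell:=\lfloor\epsilon s/2\rfloor\ge\epsilon s/4$ and $t':=(t_1,\dots,t_{k-1})$, and expand
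\[
 P(t',\theta_k+w)=\sum_{j=0}^dq_j(t')w^j,\qquad q_d\neq0 .
\]
Cauchy's estimates on the circles $\abs w=\eta$ and $\abs w=1$ give, with $C=C(\theta)\ge1$,
\begin{equation}\label{eq:cauchy}
 \abs{q_j}_\eta<\eta^{\epsilon s/2}\quad(j\le\ell),\qquad
 \abs{q_j}_\eta\le\abs P_1\le C^s\quad(\text{all }j).
\end{equation}
The leading coefficient $q_d$ lies in $\ZZ[t']$ and has $s(q_d)\le s$. If $d\le\ell$, then $\abs{q_d}_\eta<\eta^{(\epsilon/2)s(q_d)}$. For small $\eta$ this contradicts the induction hypothesis.

So let $d>\ell$, and let $R\in\ZZ[t']$ be the resultant of $P$ and $\partial P/\partial t_k$ with respect to $t_k$. By Gauss's lemma $P$ is irreducible over $\QQ(t')$, hence $R\ne0$. The Sylvester determinant has size $2d-1$, so $\deg R\le2d\deg P$ and $\norm R\le(d\norm P)^{2d}$. Since $d\le s$, we get $s(R)\le4s^2$.

The resultant is invariant under translation of $t_k$. Thus $\pm R$ is the determinant of the matrix whose rows list the coefficients of
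\[
 w^i\sum\nolimits_jq_jw^j\quad(0\le i\le d-2),\qquad
 w^i\sum\nolimits_jjq_jw^{j-1}\quad(0\le i\le d-1).
\]
The $\ell$ columns belonging to $1,w,\dots,w^{\ell-1}$ involve only $q_0,\dots,q_\ell$. By \eqref{eq:cauchy},
\[
 \abs R_\eta\le(2d-1)!\,(dC^s)^{2d-1}\eta^{\ell\epsilon s/2}\le C_1^{s^2}\eta^{\epsilon^2s^2/8}
\]
with $C_1=C_1(\theta)$. For small $\eta$ this yields $\abs R_\eta<\eta^{\epsilon^2s^2/16}\le\eta^{(\epsilon^2/64)s(R)}$, which again contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Constants $C\ge1$ depend only on $F$ and $D$ and may change from line to line. Let $\theta=(\theta_1,\dots,\theta_k)$ be a transcendence basis of $K:=\QQ(F)$. Let $b_1,\dots,b_m$ be a basis of $K$ over $\QQ(\theta)$, and let $\iota_1,\dots,\iota_m\colon K\to\CC$ be the embeddings fixing $\QQ(\theta)$, with $\iota_1$ the inclusion. For $a\in K$ define a matrix $\pi(a)$ over $\QQ(\theta)$ by $ab_i=\sum_j\pi(a)_{ij}b_j$. The matrix $W:=(\iota_j(b_i))_{i,j}$ is invertible, and
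\[
 \pi(a)=W\operatorname{diag}(\iota_1(a),\dots,\iota_m(a))W^{-1}.
\]
Choose a common denominator $q\in\ZZ[\theta]\setminus\{0\}$ for the entries of all $\pi(a)$, $a\in F$.

Suppose that $M\in\cM(F,D)$ has more than $\epsilon n$ singular values in $(0,\eta]$, where $\eta<1$. Replace each entry $a$ of $M$ by the block $q\pi(a)$. The result is $L(\theta)$ for a matrix $L(t)$ of size $mn$. The entries of $L(t)$ lie in a fixed finite subset of $\ZZ[t]$, and at most $mD$ in each row and column are non-zero. Conjugation by $1\otimes W$ and a permutation of coordinates turn $L(\theta)$ into $q\bigoplus_j\iota_j(M)$. Hence the ordered singular values of these two matrices agree up to a factor $C$. In particular $L(\theta)$ has more than $\epsilon n$ singular values in $(0,C\eta]$.

Let $h:=\rk L(\theta)$, and let $P\in\ZZ[t]$ be a non-zero $h\times h$ minor of $L(t)$. Then $\deg P\le Cn$. Moreover $\norm P$ is at most the product, over the rows $x$ of the minor, of $\sum_y\norm{L_{xy}}$. Thus $s(P)\le Cn$.

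If $\abs{t_i-\theta_i}\le\eta$ for all $i$, the Schur test gives $\norm{L(t)}\le C$ and $\norm{L(t)-L(\theta)}\le C\eta$ in operator norm. So more than $\epsilon n$ of the $h$ largest singular values of $L(t)$ are at most $C\eta$. The product of these $h$ singular values bounds every $h\times h$ minor, and therefore
\[
 \abs P_\eta\le C^n\eta^{\epsilon n}.
\]
On the other hand, Lemma~\ref{la:poly} and $s(P)\le Cn$ give $\abs P_\eta\ge\eta^{\epsilon n/2}$ if $\eta$ is small in terms of $F,D,\epsilon$. Together these imply $\eta^{-\epsilon/2}\le C$, which fails for small $\eta$.
\end{proof}

Applying the theorem to $H-\lambda$ we obtain, for every $\lambda\in\RR$,
\begin{equation}\label{eq:Theta}
 \Theta_{F,D}(\lambda,\eta):=\sup\{\osc(N_H;\lambda,\eta):H=H^*\in\cM(F,D)\}\xrightarrow{\eta\to0}0 .
\end{equation}

\begin{Corollary}\label{cor:BS}
Let $H_r\in\cM(F,D)$ be Hermitian, and suppose that $N_{H_r}\to N$ weakly. Then the convergence is uniform. Every jump point $\lambda$ of $N$ is algebraic over $\QQ(F)$, and the jump is at most $1/[\QQ(F,\lambda):\QQ(F)]$.
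\end{Corollary}
\begin{proof}
Uniformity follows from \eqref{eq:Theta} and Lemma~\ref{la:polya}. In particular the jumps of $N_{H_r}$ at $\lambda$ converge to that of $N$. The eigenvalues of $H_r$ are algebraic over $\QQ(F)$, and conjugate ones have equal multiplicity.
\end{proof}

If graphs of bounded degree with Hermitian weights in $F$ converge in the sense of Benjamini and Schramm, then the moments of their eigenvalue distributions converge, so the corollary applies. Passing from $M_r$ to $M_r^*M_r$, we see that normalized ranks converge for non-Hermitian weights as well. For matrices over the group ring $\CC[G]$ this is the sofic L\"uck approximation theorem of \cite{Ja}.

\section{Approximation results in the random setting}

We first construct the operators and divide them into three classes. For one class we prove that $\bar N$ is continuous, and for another we extend \eqref{eq:Theta} to arbitrary distributions. The third class consists of the deterministic tails.

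\subsection{Random operators and continuity of the IDS}\label{sec:ops}

Soficity is not used in this subsection. Let $G$ act on a standard probability space $(\Omega,\PP)$, preserving the measure. A \emph{stationary matrix} is a family of random variables with
\[
 a^\omega(x,y)=\overline{a^\omega(y,x)},\qquad a^{g\omega}(x,y)=a^\omega(xg,yg)\qquad(x,y,g\in G).
\]
It maps $D_0$ into $\ell^2(G)$ almost surely if and only if
\begin{equation}\label{eq:l2}
 \sum\nolimits_x\abs{a(x,\id)}^2<\infty\quad\text{almost surely.}
\end{equation}
Nothing more is needed for essential self-adjointness. This is an instance of the Murray--von Neumann theorem on operators affiliated with a finite von Neumann algebra. See \cite{AL,Bo1} for its use on unimodular graphs.

\begin{Proposition}\label{prop:esa}
A stationary matrix satisfying \eqref{eq:l2} is almost surely essentially self-adjoint on $D_0$. The resolvents of its closure $A=(A^\omega)$ are strongly measurable.
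\end{Proposition}
\begin{proof}
Let $\cD\subseteq L^2(\Omega;\ell^2(G))$ be spanned by the functions $\phi(\omega)\delta_x$ for which $\phi$ and $\phi\norm{a(\cdot,x)}_2$ are bounded. This space is dense, and the matrix defines a symmetric operator $\mathbf A$ on it. The unitaries in $L^\infty(\Omega)$ and the unitaries $(U_gf)^\omega(x):=f^{g^{-1}\omega}(xg)$ preserve $\cD$ and commute with $\mathbf A$. Their commutant $\cN$ consists of the bounded equivariant families $T=(T^\omega)$. The state $\tau(T):=\EE\,T(\id,\id)$ is faithful on $\cN$, and
\[
 \tau(T^*T)=\sum\nolimits_x\EE\abs{T(x,\id)}^2=\sum\nolimits_x\EE\abs{T(\id,x^{-1})}^2=\tau(TT^*).
\]
Let $z\notin\RR$. The closure of $\mathbf A-z$ is injective, so the partial isometry $U$ in its polar decomposition satisfies $U^*U=1$. By uniqueness of the decomposition, $U\in\cN$. Hence $\tau(1-UU^*)=0$, and $(\mathbf A-z)\cD$ is dense.

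For each $y\in G$ we can therefore choose $f_n\in\cD$ with $((\mathbf A-z)f_n)^\omega\to\delta_y$ almost surely. Taking $z=\pm i$ proves essential self-adjointness. Finally, $(A^\omega-z)^{-1}\delta_y=\lim_nf_n^\omega$ is measurable.
\end{proof}

Thus \eqref{eq:SDF} is well defined. We now recall the \emph{random Hamiltonians} of \cite{SS}. Let $\cP$ be the set of subsets of $G$ with one or two elements. Let $X_e$, $e\in\cP$, be independent real random variables such that the law $\mu_g$ of $X_{\{x,y\}}$ depends only on $g=xy^{-1}$. We take $\Omega=\RR^\cP$ and write $X_g:=X_{\{\id,g\}}$. For a parameter $\alpha\in\RR$ set
\begin{equation}\label{eq:ham}
 a(x,y):=X_{\{x,y\}}-\alpha\,\delta_x(y)\sum\nolimits_{z\ne x}X_{\{x,z\}} .
\end{equation}
This is the matrix $\sum_eX_eJ_e$, where
\[
 J_{\{x\}}:=\delta_x\delta_x^*,\qquad
 J_{\{x,y\}}:=\delta_x\delta_y^*+\delta_y\delta_x^*-\alpha(\delta_x\delta_x^*+\delta_y\delta_y^*)\quad(x\ne y).
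\]
In \cite{SS} it is assumed that $\EE[(\sum_g\abs{X_g})^2]<\infty$. We assume only
\begin{equation}\label{eq:H}
 \sum\nolimits_g\abs{X_g}^p<\infty\quad\text{almost surely},\qquad
 p:=\begin{cases}2&\text{if }\alpha=0,\\1&\text{if }\alpha\neq0.\end{cases}
\end{equation}
This says exactly that \eqref{eq:l2} holds and that the series in \eqref{eq:ham}, if present, converges absolutely.

\begin{Definition}\label{def:classes}
Put $q_g:=1-\max_{c\in\RR}\mu_g(\{c\})$. The random Hamiltonian $A$
\begin{enumerate}[(i)]
\item is \emph{locally finite} if $\sum_g\PP(X_g\ne0)<\infty$;
\item has a \emph{random tail} if $\sum_gq_g=\infty$;
\item has a \emph{deterministic tail} if $\sum_g\PP(X_g\ne m(g))<\infty$ for some function $m\colon G\to\RR$ of infinite support.
\end{enumerate}
\end{Definition}

Exactly one of these cases occurs. Indeed, $\sum_gq_g<\infty$ if and only if $\sum_g\PP(X_g\neq m(g))<\infty$ for some function $m$, and such an $m$ is unique up to finitely many values.

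\begin{Theorem}\label{thm:cont}
If $A$ has a random tail, then $\bar N$ is continuous.
\end{Theorem}

In contrast to Wegner estimates, the laws $\mu_g$ may all be discrete. In contrast to results of Craig--Simon type, such as \cite{Bo2}, there is no condition on the geometry. The idea is that an eigenspace would be sensitive to a positive proportion of the distant edges at $\id$, which no measurable function can be.

\begin{proof}
Let $\Pi$ be the projection onto $\ker(A-\lambda)$ and $\phi:=\Pi(\id,\id)$. The jump of $\bar N$ at $\lambda$ is $\EE\phi$. Suppose that $b:=\PP(\phi\ge\kappa)>0$ for some $\kappa>0$.

For each $g$, one of the two open half-lines bounded by a median of $\mu_g$ is a set $I_g$ with $q_g/2\le\mu_g(I_g)\le1/2$. For $g\ne\id$ consider the event
\[
 \Omega_g:=\Bigl\{\Pi(\id,\id)\ge\kappa,\ \ \Pi(g,g)\ge\kappa,\ \ X_g\notin I_g,\ \ \abs{\Pi(\id,g)}\le\frac{\kappa}{2+2\abs\alpha}\Bigr\}.
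\]
Approximate $\{\phi\ge\kappa\}$ by an event depending on finitely many $X_e$. For all but finitely many $g$, this event, its translate by $g$, and $X_g$ are independent. Furthermore $\EE\abs{\Pi(\id,g)}^2\to0$ as $g\to\infty$, because $\sum_g\abs{\Pi(\id,g)}^2\le1$. It follows that $\PP(\Omega_g)\ge b^2/3$ for all $g$ outside a finite set $T_0\ni\id$.

Let $\omega\in\Omega_g$, and let $\omega'$ arise from $\omega$ by giving $X_g$ any value in $I_g$. Then $A^{\omega'}=A^\omega+cJ$ with $c\ne0$ and $J:=J_{\{\id,g\}}$. If $f\in\ker(A^{\omega'}-\lambda)$, then $cJf=-(A^\omega-\lambda)f$, so $\Pi^\omega Jf=0$. On $\Omega_g$ we have $\Pi(\id,\id)\Pi(g,g)>\abs{\Pi(\id,g)}^2$, so $\Pi^\omega$ is injective on the span of $\delta_\id$ and $\delta_g$. Hence $Jf=0$. Thus $f$ lies in $\ker(A^\omega-\lambda)$ and is orthogonal to $w:=J\delta_g=\delta_\id-\alpha\delta_g$, and so also to $\Pi^\omega w$. Consequently
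\begin{equation}\label{eq:drop}
 \phi(\omega)-\phi(\omega')\ge\frac{\abs{\spr{\delta_\id}{\Pi^\omega w}}^2}{\norm{\Pi^\omega w}^2}\ge\frac{\kappa^2}{4(1+\alpha^2)} .
\end{equation}

Put $\gamma:=b^2\kappa^2/(12(1+\alpha^2))$. Choose $h\colon\Omega\to[0,1]$, depending on finitely many coordinates, with $\EE\abs{\phi-h}\le\gamma/4$. Since $\sum_gq_g=\infty$, there is a finite set $T\subseteq G\setminus T_0$ such that $h$ depends on no $X_g$ with $g\in T$, and
\[
 W:=\sum\nolimits_{g\in T}\mu_g(I_g)\ge16/\gamma^2 .
\]
Independently of $\omega$, pick $g\in T$ with probability $\mu_g(I_g)/W$ and replace $X_g$ by a sample from $\mu_g(\,\cdot\mid I_g)$. Call the result $\omega'$. By \eqref{eq:drop}, $\EE\abs{\phi(\omega)-\phi(\omega')}\ge\gamma$.

The law of $\omega'$ has the density $Z:=W^{-1}\sum_{g\in T}\mathbf 1\{X_g\in I_g\}$ with respect to $\PP$. This density has mean $1$ and variance at most $1/W$. Since $h(\omega')=h(\omega)$,
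\[
 \EE\abs{\phi(\omega)-\phi(\omega')}\le\EE\abs{\phi-h}+\EE[Z\abs{\phi-h}]
 \le2\,\EE\abs{\phi-h}+\EE\abs{Z-1}\le\tfrac34\gamma ,
\]
a contradiction.
\end{proof}

\subsection{A uniform estimate for local random matrices}\label{sec:local}

Let $D\in\NN$, and let $\cF$ be a finite set of complex Borel functions, each of at most $D$ variables from $[0,1]$. Constants are allowed. A family of Hermitian matrices $H(u)$, $u\in[0,1]^I$ with $I$ finite, is \emph{$(\cF,D)$-local} if
\begin{enumerate}[(i)]
\item in each row at most $D$ entries are not identically zero;
\item each of these entries has the form $f(u_{i_1},\dots,u_{i_l})$ with $f\in\cF$;
\item each index $i\in I$ occurs in at most $D$ entries.
\end{enumerate}
We set $\bar N_H:=\EE N_{H(u)}$, where the $u_i$ are independent and uniform on $[0,1]$.

\begin{Theorem}\label{thm:local}
For every $\lambda\in\RR$,
\[
 \lim_{\eta\to0}\ \sup\{\osc(\bar N_H;\lambda,\eta):H\text{ is $(\cF,D)$-local}\}=0 .
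\]
\end{Theorem}

We cannot reduce to \eqref{eq:Theta} by rounding the entries, since rounding can destroy eigenspaces. Instead we draw the variables from a finite random sample, and control the error by the symmetrization argument of Vapnik and Chervonenkis \cite{VC}. For a different use of empirical distributions, on amenable groups, see \cite{SSV}.

Let $\nu(M)$ denote the number of non-positive eigenvalues of a Hermitian matrix $M$. If $Y$ is smaller than $M$, then $M+Y$ means that $Y$ is added to the upper left block.

\begin{Lemma}\label{la:sample}
For each $d\in\NN$ there is a sequence $\beta_K\to0$ with the following property. Let $Y_1,Y_1',\dots,Y_K,Y_K'$ be independent, identically distributed Hermitian matrices of size $d$. Let $M$ be a random Hermitian matrix of any size $n\ge d$, which may depend on them. Then
\[
 \EE\,\Bigl|\frac1K\sum_{k=1}^K\bigl(\nu(M+Y_k)-\nu(M+Y_k')\bigr)\Bigr|\le\beta_K .
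\]
\end{Lemma}
\begin{proof}
For each $M$ there is a Hermitian $M'$ of size $2d$ such that $\nu(M+Y)-\nu(M'+Y)$ does not depend on $Y$. To see this, diagonalize the lower right block of $M$, of size $n-d$, and take the Schur complement of its invertible part. By Sylvester's law of inertia, this changes $\nu$ by a constant. What remains is
\[
 \begin{pmatrix}M_1+Y&M_2\\M_2^*&0\end{pmatrix},
\]
with $M_1,M_2$ independent of $Y$. After a unitary change of basis $M_2$ has at most $d$ non-zero columns. Now delete or add zero rows and columns.

By Descartes' rule, which is exact for real-rooted polynomials, $\nu(M'+Y)$ is determined by the signs of the coefficients of the characteristic polynomial. For fixed $Y_k,Y_k'$, these coefficients are $4dK$ real polynomials of degree at most $2d$ in the $4d^2$ real coordinates of $M'$. By Warren's theorem \cite{Wa,PR}, $m$ real polynomials of degree at most $l$ in $j$ variables realize at most $C_{j,l}m^j$ sign vectors in $\{-,0,+\}^m$. Hence the set
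\[
 \mathcal Y:=\bigl\{\bigl(\nu(M'+Y_k)-\nu(M'+Y_k')\bigr)_{k\le K}:M'\text{ Hermitian of size }2d\bigr\}\subseteq[-2d,2d]^K
\]
has at most $C_dK^{4d^2}$ elements.

The quantity in the lemma is at most $\EE\max_{y\in\mathcal Y}\abs{K^{-1}\sum_ky_k}$. The maximum is a semialgebraic, hence Borel, function of the $Y_k,Y_k'$. Exchanging $Y_k$ and $Y_k'$ preserves the joint law and changes the sign of $y_k$. So we may insert independent uniform signs $\zeta_k$. Hoeffding's maximal inequality then gives
\[
 \EE\max_{y\in\mathcal Y}\Bigl|\frac1K\sum_k\zeta_ky_k\Bigr|\le2d\sqrt{\frac{2\log(2C_dK^{4d^2})}K}=:\beta_K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $H$ be $(\cF,D)$-local of size $n$. After discarding unused indices, $\abs I\le D^2n$. Call two distinct indices neighbors if they occur in a common entry. Each index has fewer than $D^2$ neighbors, so there is a map $c\colon I\to\{1,\dots,D^2\}$ which takes different values on neighbors.

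Fix $K\in\NN$. Let $\xi=(\xi_{j,k})_{j\le D^2,\,k\le K}$ consist of uniform variables on $[0,1]$, and let $k_i$, $i\in I$, be uniform on $\{1,\dots,K\}$. All these are independent of each other and of $u$. Put $w_i:=\xi_{c(i),k_i}$. Choose $\beta_K\to0$ as in Lemma~\ref{la:sample}, valid for all $d\le2D$. We claim that
\begin{equation}\label{eq:swap}
 \norm{\bar N_H-\EE N_{H(w)}}_\infty\le D^2\beta_K .
\end{equation}

Fix $\lambda'\in\RR$ and replace the $u_i$ by the $w_i$ one at a time, as in Lindeberg's method. At step $i$, let $H_t$ be the matrix in which variable $i$ has the value $t$ and every other variable $j$ has its current value, $u_j$ or $w_j$. Put $M:=H_0-\lambda'$ and $Y(t):=H_t-H_0$. The matrix $Y(t)$ is supported in a fixed principal block of size at most $2D$, and the function $Y(\cdot)$ is determined by the values at the neighbors of $i$. By the choice of $c$, these values are independent of $(\xi_{c(i),k})_k$.

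Take further independent uniform variables $\xi'_1,\dots,\xi'_K$. Conditionally on the values at the neighbors, the matrices $Y_k:=Y(\xi_{c(i),k})$ and $Y_k':=Y(\xi_k')$ are independent and identically distributed. Since $k_i$, $u_i$ and the $\xi_k'$ are independent of $(M,Y(\cdot),\xi)$,
\[
 \EE\,\nu(M+Y(w_i))-\EE\,\nu(M+Y(u_i))=\EE\,\frac1K\sum_{k=1}^K\bigl(\nu(M+Y_k)-\nu(M+Y_k')\bigr).
\]
By Lemma~\ref{la:sample}, applied conditionally, this has modulus at most $\beta_K$. Summing over $i$ and dividing by $n$ proves \eqref{eq:swap}.

Let $F_\xi$ be the finite set of values which the functions in $\cF$ take at arguments from $\xi$. Then $H(w)\in\cM(F_\xi,D)$, and \eqref{eq:swap} gives
\[
 \osc(\bar N_H;\lambda,\eta)\le4D^2\beta_K+\EE\,\Theta_{F_\xi,D}(\lambda,\eta).
\]
The integrand is a countable supremum of Borel functions of $\xi$, and it is bounded by $1$. The right side does not depend on $H$. By \eqref{eq:Theta} and dominated convergence it tends to $4D^2\beta_K$ as $\eta\to0$. Now let $K\to\infty$.
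\end{proof}

\subsection{Convergence in mean}\label{sec:mean}

Let $A$ be a random Hamiltonian satisfying \eqref{eq:H}. We use the finite approximations of \cite{SS}. Choose integers $\rho=\rho(r)$ with $0\le\rho\le r/3$ and $\rho\to\infty$. Let $\cP_r$ consist of the sets $\{x,y\}\subseteq V_r$, with $x=y$ allowed, which lie in $B_\rho(v)$ for some $v\in V_r^{(0)}$. The \emph{label} of such a pair is
\[
 g(x,y):=\psi_v(x)\psi_v(y)^{-1}.
\]
If also $\{x,y'\}\subseteq B_\rho(v')$ with $v'\in V_r^{(0)}$, then $B_\rho(v')\subseteq B_r(v)$. Multiplying the edge labels along a path in $B_\rho(v')$ shows $\psi_{v'}(x)\psi_{v'}(y')^{-1}=\psi_v(x)\psi_v(y')^{-1}$. So $g(x,y)$ does not depend on $v$, and
\begin{equation}\label{eq:inj}
 y\mapsto g(x,y)\quad\text{is injective for each }x .
\end{equation}
Let $X^r_{\{x,y\}}$, $\{x,y\}\in\cP_r$, be independent with laws $\mu_{g(x,y)}$. We put
\[
 A_r:=\sum_{e\in\cP_r}X_e^rJ_e,\qquad N_r:=N_{A_r},\qquad\bar N_r:=\EE N_r .
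\]
Here the sums on the diagonal are formed from the same variables as the off-diagonal entries. For $\alpha=1$, the matrix $A_r$ is thus the Laplacian of a finite weighted graph plus a potential.

\begin{Theorem}\label{thm:mean}
We have $\bar N_r\to\bar N$ weakly. If $A$ does not have a deterministic tail, then $\norm{\bar N_r-\bar N}_\infty\to0$.
\end{Theorem}

For weak convergence we use the resolvent argument of \cite{SS}, in a form which needs no moments.

\begin{Lemma}\label{la:couple}
Let $A$ be as in Proposition~\ref{prop:esa}. Let $H_r$ be a random Hermitian matrix on $V_r$, and let $o_r\in V_r$ be uniform and independent of $H_r$. Suppose that $(H_r,o_r)$ is coupled with $A$ and with a random injection $\iota\colon V_r\to G$ satisfying $\iota(o_r)=\id$. Let $\hat H_r$ be the copy of $H_r$ on $\iota(V_r)$, extended by zero. If $\norm{(\hat H_r-A)\delta_x}\to0$ in probability for each $x\in G$, then $\EE N_{H_r}\to\bar N$ weakly.
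\end{Lemma}
\begin{proof}
Fix $z\notin\RR$ and $\kappa>0$. Enumerate the elements of $D_0$ with values in $\QQ+i\QQ$, and let $f$ be the first one with $\norm{(A-z)f-\delta_\id}<\kappa$. It exists almost surely because $D_0$ is a core. Comparing both resolvents with $f$, we find
\[
 \norm{(\hat H_r-z)^{-1}\delta_\id-(A-z)^{-1}\delta_\id}\le\bigl(2\kappa+\norm{(\hat H_r-A)f}\bigr)/\abs{\Im z}.
\]
The law of $f$ does not depend on $r$, so $\norm{(\hat H_r-A)f}\to0$ in probability. The left side is at most $2/\abs{\Im z}$, and $\kappa$ is arbitrary. Hence
\[
 \EE\,\frac{\Tr(H_r-z)^{-1}}{\abs{V_r}}=\EE\spr{\delta_\id}{(\hat H_r-z)^{-1}\delta_\id}\longrightarrow\EE\spr{\delta_\id}{(A-z)^{-1}\delta_\id}.
\]
Convergence of the Stieltjes transforms implies weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
With probability tending to one, $o_r\in V_r^{(0)}$. On this event let $\iota$ be an injective extension of $\psi_{o_r}$. Set $X_e^r:=X_{\iota(e)}$ for $e\subseteq B_\rho(o_r)$, and choose the other variables independently.

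Let $x\in B_R$ and $\rho\ge R$. The columns of $\hat A_r$ and $A$ at $x$ share all variables with labels in $B_{\rho-R}$. By \eqref{eq:inj}, the remaining variables in either column have distinct labels outside $B_{\rho-R}$. Thus $\norm{(\hat A_r-A)\delta_x}$ is at most a sum of two terms, each stochastically dominated by
\[
 (1+\abs\alpha)\Bigl(\sum\nolimits_{g\notin B_{\rho-R}}\abs{X_g}^p\Bigr)^{1/p}.
\]
By \eqref{eq:H} this tends to zero, and Lemma~\ref{la:couple} gives weak convergence.

If $A$ has a random tail, then $\bar N$ is continuous by Theorem~\ref{thm:cont}, and the convergence is uniform by Lemma~\ref{la:polya}(i).

Now let $A$ be locally finite. Let $A_r^R$ be the part of the sum defining $A_r$ which has labels in $B_R$. Represent a variable with label $g$ as $Q_g(u_e)$, where $u_e$ is uniform and $Q_g\colon[0,1]\to\RR$ maps Lebesgue measure to $\mu_g$. By \eqref{eq:inj}, $A_r^R$ is $(\cF,D)$-local, with $\cF$ and $D$ independent of $r$. Each $J_e$ has rank at most $2$, so \eqref{eq:rank} and \eqref{eq:inj} give
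\[
 \norm{\bar N_r-\bar N_{A_r^R}}_\infty\le2\sum\nolimits_{g\notin B_R}\PP(X_g\ne0).
\]
By Theorem~\ref{thm:local}, for every $\lambda$,
\[
 \lim_{\eta\to0}\ \sup_r\ \osc(\bar N_r;\lambda,\eta)\le8\sum\nolimits_{g\notin B_R}\PP(X_g\ne0).
\]
Let $R\to\infty$ and apply Lemma~\ref{la:polya}(ii).
\end{proof}

\subsection{Almost sure convergence}\label{sec:as}

The almost sure result of \cite{SS} rests on McDiarmid's inequality, and for operators of infinite range it restricts the growth of $\rho$. A standard variant which takes variances into account, cf.\ \cite{McD}, removes this restriction.

\begin{Lemma}\label{la:conc}
Let $Z=(Z_1,\dots,Z_n)$ have independent real components. Let $\Phi\colon\RR^n\to\RR$ and $w\colon\RR\to[0,1]$ be Borel. Suppose that replacing a coordinate $z_i$ by $0$ always changes $\Phi(z)$ by at most $w(z_i)$. If $\sum_i\EE\,w(Z_i)^2\le W$, then for $t\ge0$ and $0\le\gamma\le1/2$,
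\[
 \PP\bigl(\abs{\Phi(Z)-\EE\Phi(Z)}\ge t\bigr)\le2\exp(-\gamma t+\gamma^2W).
\]
\end{Lemma}
\begin{proof}
Given $Z_1,\dots,Z_{i-1}$, the $i$-th increment of the Doob martingale of $\Phi(Z)$ has the form $\Delta_i=h(Z_i)-\EE h(Z_i)$ with $\abs h\le w$. Since $e^x\le1+x+x^2$ for $\abs x\le1$, the conditional expectation of $e^{\pm\gamma\Delta_i}$ is at most $\exp(\gamma^2\EE\,w(Z_i)^2)$. Multiply over $i$ and use Markov's inequality.
\end{proof}

We realize all $A_r$ on one probability space. Their joint law is irrelevant.

\begin{Theorem}\label{thm:main}
Let $A$ be a random Hamiltonian satisfying \eqref{eq:H}. Take any sofic approximation of $G$ and any $\rho(r)\le r/3$ with $\rho(r)\to\infty$. Then almost surely $N_r\to\bar N$ weakly. If $A$ does not have a deterministic tail, then almost surely
\[
 \lim_{r\to\infty}\ \sup_{\lambda\in\RR}\,\abs{N_r(\lambda)-\bar N(\lambda)}=0 .
\]
\end{Theorem}
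\begin{proof}
Let $\phi\colon\RR\to[0,1]$ be monotone and Lipschitz. Each $J_e$ has rank at most $2$ and trace norm at most $2+2\abs\alpha$. By Lidskii's inequality, a Hermitian perturbation moves the ordered eigenvalues, in $\ell^1$-norm, by at most its trace norm. Together with \eqref{eq:rank}, this gives for every Hermitian $H$ on $V_r$
\[
 \abs{\Tr\phi(H+cJ_e)-\Tr\phi(H)}\le C_\phi\, w(c),\qquad w(c):=\min(\abs c,1).
\]
By \eqref{eq:H} and the three series theorem, $v:=\sum_g\EE\,w(X_g)^2<\infty$. By \eqref{eq:inj} we may apply Lemma~\ref{la:conc} to $\Phi=\Tr\phi(A_r)/C_\phi$, with $W=v\abs{V_r}$ and $t=\epsilon\abs{V_r}$. For $\gamma$ small in terms of $\epsilon$ and $v$, the resulting bound is at most $2\exp(-\gamma\epsilon\abs{V_r}/2)$. This is summable since $\abs{V_r}\ge r$. Hence, almost surely,
\begin{equation}\label{eq:as}
 \int\phi\,dN_r-\int\phi\,d\bar N_r\longrightarrow0 .
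\end{equation}
Countably many such $\phi$ determine weak convergence, so Theorem~\ref{thm:mean} gives the first claim. For a random tail the second claim follows from the continuity of $\bar N$.

If $A$ is locally finite, let $\phi$ be the indicator function of $(-\infty,\lambda]$ or of $(-\infty,\lambda)$. The same argument, with $C_\phi=2$ and $w(c)=\mathbf 1\{c\ne0\}$, proves \eqref{eq:as}. We apply this at the countably many jumps of $\bar N$. By Theorem~\ref{thm:mean}, condition (i) of Lemma~\ref{la:polya} then holds almost surely.
\end{proof}

\section{Examples and applications}\label{sec:exa}

\subsection{Percolation and the Anderson model}

The Anderson model on the Cayley graph has $X_g=1$ for $g\in S$, an arbitrary potential $X_\id$, and $X_g=0$ otherwise. It is locally finite, so its IDS is approximated uniformly for every single-site distribution.

In long-range percolation the edge $\{x,y\}$ is present with probability $p(xy^{-1})$, where $p\in\ell^1(G)$ is symmetric. Give the edges which are present independent real weights, whose law may depend on $xy^{-1}$. The weighted adjacency operator and the weighted Laplacian are locally finite, with or without a random potential. Condition \eqref{eq:H} is automatic, and Theorem~\ref{thm:main} gives uniform convergence however heavy the tails of the weights are. If there is no potential and $p<1$ everywhere, isolated vertices produce a jump of $\bar N$ at $0$. So here uniform convergence is not a formal consequence of weak convergence.

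\subsection{Correlated models}

Let $\Sigma$ be a finite set, and let $\sigma\in\Sigma^G$ be a random coloring whose law is invariant under right translations. Let $u_x$, $x\in G$, be independent uniform variables, independent of $\sigma$. Fix $R\in\NN$ and arbitrary Borel functions $f_g\colon(\Sigma\times[0,1])^{B_R}\to\CC$, $g\in B_R$. Set
\begin{equation}\label{eq:rule}
 b(gx,x):=f_g\bigl((\sigma_{hx},u_{hx})_{h\in B_R}\bigr)\quad(g\in B_R),\qquad
 a(x,y):=b(x,y)+\overline{b(y,x)},
\end{equation}
where all other entries of $b$ are zero. Every equivariant Hermitian matrix of finite range which depends locally on $(\sigma,u)$ has this form. Examples are Schr\"odinger operators with a finite-valued stationary potential, dependent site percolation, and random magnetic Laplacians. Let $A$ be the operator given by Proposition~\ref{prop:esa}.

Let $\sigma^r\in\Sigma^{V_r}$ be random colorings. For each $r$, attach independent uniform variables to the vertices of $V_r$, independently of all the colorings. For $x\in V_r^{(0)}$ and $h\in B_r$ write $hx:=\psi_x^{-1}(h)$. For $r\ge2R$ define $A_r$ by \eqref{eq:rule}, with $b(\cdot,x)=0$ if $x\notin V_r^{(0)}$. The frequency of a pattern $\pi\in\Sigma^{B_L}$ is
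\[
 \operatorname{fr}_r(\pi):=\abs{\{x\in V_r^{(0)}:\sigma^r_{hx}=\pi_h\text{ for all }h\in B_L\}}/\abs{V_r}.
\]

\begin{Theorem}\label{thm:corr}
Suppose that $\EE\operatorname{fr}_r(\pi)\to\PP(\sigma|_{B_L}=\pi)$ for all $L$ and $\pi$. Then $\norm{\EE N_{A_r}-\bar N}_\infty\to0$. If the frequencies themselves converge to these limits almost surely, or in probability, then $\norm{N_{A_r}-\bar N}_\infty\to0$ in the same sense.
\end{Theorem}
\begin{proof}
For $2L\le r$, a given vertex lies in $B_L(x)$ for at most $\abs{B_{2L}}$ points $x\in V_r^{(0)}$. Indeed, all these points lie within distance $2L$ of any one of them. With $L=R$ this shows that, for fixed $\sigma^r$, the matrix $A_r$ is $(\cF,D)$-local, with $\cF$ and $D$ independent of $r$ and $\sigma^r$. By Theorem~\ref{thm:local}, the functions $\EE N_{A_r}$ satisfy condition (ii) of Lemma~\ref{la:polya}.

The same count and (S2) show that, for fixed $L$, a uniform vertex $o_r$ satisfies $B_L(o_r)\subseteq V_r^{(0)}$ with probability tending to one. The colors and uniform variables on $B_L(o_r)$, read through $\psi_{o_r}$, converge in total variation to those on $B_L$. Both statements persist if $L=L_r\to\infty$ slowly enough. Hence there are couplings in which, with probability tending to one, $\hat A_r\delta_x=A\delta_x$ for all $x\in B_{L_r-2R}$. Lemmas~\ref{la:couple} and~\ref{la:polya} give the first claim.

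If the frequencies converge almost surely, condition on the colorings and apply the first claim to them. Changing one uniform variable changes $A_r$ by rank at most $D$. So for every monotone $\phi\colon\RR\to[0,1]$, Lemma~\ref{la:conc} applies to $\Tr\phi(A_r)/D$ with $w\equiv1$ and $W=\abs{V_r}$. We conclude as in Theorem~\ref{thm:main}. Convergence in probability follows by passing to subsequences.
\end{proof}

By \eqref{eq:rank}, changing $o(\abs{V_r})$ rows and columns of $A_r$ does not affect the conclusion. If the $f_g$ do not depend on $u$, Theorem~\ref{thm:corr} therefore gives \cite[Theorem~C]{DPS} with real instead of rational potentials, and likewise for local operators with arbitrary complex coefficients. Stationary processes with a continuum of states are covered only when they have the form \eqref{eq:rule}.

\subsection{Deterministic tails}

The exception in Theorem~\ref{thm:main} cannot be dropped for any group or any approximation.

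\begin{Theorem}\label{thm:counter}
For every sofic approximation of $G$ and every choice of $\rho$, there is a bounded deterministic Hamiltonian with $\alpha=0$ such that $\liminf_{r\to\infty}\norm{N_r-\bar N}_\infty\ge1/4$.
\end{Theorem}
\begin{proof}
Let $\cL$ be the real algebra of bounded operators $T$ on $\ell^2(G)$ whose matrix has the form $t(xy^{-1})$ with $t$ real. It carries the faithful trace $\tau(T)=t(\id)$ and contains the left translations $\ell_g$. It also contains the spectral projections of its symmetric elements, and the supremum of any family of its projections.

We first show that $\cL$ has no minimal non-zero projection $p$. For such a $p$, the symmetric elements of $p\cL p$ would be multiples of $p$. Applied to $x^*x$ and $xx^*$, this shows that $p\cL p$ is a division algebra. By the Gelfand--Mazur theorem it is finite dimensional. Since $\ell_g\to0$ weakly as $g\to\infty$, we get $\norm{p\ell_gp}\to0$. For $g_1,\dots,g_n$ far enough apart, $Z:=\sum_i\ell_{g_i}p\ell_{g_i}^*$ then satisfies
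\[
 n^2\tau(p)^2=\tau(Z)^2\le\tau(Z^2)\le n+1,
\]
which is impossible for large $n$. Consequently every non-zero projection in $\cL$ has non-zero subprojections of arbitrarily small trace.

Let $\cL_r$ be the finite dimensional space of symmetric elements of $\cL$ for which $t$ is supported in $B_r$. For $0\ne f\in\cL_r$ there are projections $p$ of arbitrarily small trace with $pfp\ne0$: take them below the spectral projection of $f$ for $(0,\infty)$ or for $(-\infty,0)$. By induction on the dimension of the common kernel of the maps $f\mapsto pfp$, finitely many such $p$ suffice for all non-zero $f\in\cL_r$, and their traces can be taken to sum to at most $2^{-r-1}$. Let $P$ be the supremum of all these projections for $r\ge1$. Then $\tau(P)\le1/2$, and $PfP\neq0$ for all non-zero $f\in\bigcup_r\cL_r$.

Consider the real Banach space $\cB:=\{T\in\cL:T=T^*=PTP\}$. Each $T\in\cB$ is a Hamiltonian with $\alpha=0$ and $X_g=t(g)$. Its spectral distribution function has a jump of at least $\tau(1-P)\ge1/2$ at $0$. Denote its finite approximations by $T_r$.

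For $0\ne f\in\cL_r$ we have $\tau(PfP\,f)=\tau((PfP)^2)>0$. Therefore $T\mapsto\tau(T\,\cdot)$ maps $\cB$ onto the dual of $\cL_r$. In particular there is $T\in\cB$ with $t=\delta_\id$ on $B_r$. For this $T$, the principal submatrix of $T_r$ on $V_r^{(0)}$ is the identity. The determinant of this submatrix is thus a non-zero continuous polynomial on $\cB$, and it is non-zero on an open dense set. By Baire's theorem there is one $T\in\cB$ for which these determinants are non-zero for all $r$. Then $\dim\ker T_r\le\abs{V_r\setminus V_r^{(0)}}$, so the jump of $N_r$ at $0$ tends to zero. This proves the claim.
\end{proof}

No decay condition on the tail helps either.

\begin{Example}
Let $G=\ZZ\times\ZZ/2\ZZ$ and $S=\{(\pm1,0),(0,1)\}$. Let $\Gamma_r$ be the Cayley graph of $\ZZ/n\ZZ\times\ZZ/2\ZZ$ for a prime $n=n_r>2r+2$, with $V_r^{(0)}=V_r$. Choose numbers $c_j=c_{-j}>0$, decaying as fast as desired, with $c_0>\sum_{j\ne0}c_j$. Put $\alpha=0$ and $X_{(j,0)}=X_{(j,1)}=c_j$. This operator satisfies all assumptions of \cite{SS}.

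Split the functions into those which are symmetric and those which are antisymmetric under translation by $(0,1)$. On the symmetric ones, $A$ and $A_r$ are strictly positive by diagonal dominance. On the antisymmetric ones $A$ vanishes, so $\bar N(0)=1/2$. The set $\cP_r$ consists of the pairs at distance at most $L:=2\rho(r)$. Thus $A_r$ keeps the labels $(j,0)$ with $\abs j\le L$, and the labels $(j,1)$ with $\abs j\le L-1$. For large $r$ its eigenvalues on the antisymmetric functions are therefore $2c_L\cos(2\pi Lk/n)$, $0\le k<n$. Since $L$ is invertible modulo $n$,
\[
 \lim_{r\to\infty}N_r(0)=\tfrac14\ne\tfrac12=\bar N(0).
\]
\end{Example}

\begin{thebibliography}{McD}
\small
\bibitem[ATV]{ATV} M.~Ab\'ert, A.~Thom, B.~Vir\'ag, \emph{Benjamini--Schramm convergence and pointwise convergence of the spectral measure}, preprint.
\bibitem[AL]{AL} D.~Aldous, R.~Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. 12 (2007).
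\bibitem[ASV]{ASV} S.~Ayadi, F.~Schwarzenberger, I.~Veseli\'c, \emph{Uniform existence of the integrated density of states for randomly weighted Hamiltonians on long-range percolation graphs}, arXiv:1207.2445.
\bibitem[Bo1]{Bo1} C.~Bordenave, \emph{Spectrum of random graphs}, in: Advanced topics in random matrices, Panor. Synth\`eses 53 (2017).
\bibitem[Bo2]{Bo2} C.~Bordenave, \emph{Logarithmic regularity of spectral measures on infinite graphs}, arXiv:2606.03006.
\bibitem[DPS]{DPS} M.~Donoso-Echenique, F.~Pogorzelski, M.~Schr\"odl-Baumann, \emph{Random operators, spectral measures, and local empirical convergence in sofic groups}, arXiv:2603.01610.
\bibitem[ES]{ES} G.~Elek, E.~Szab\'o, \emph{Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property}, Math. Ann. 332 (2005).
\bibitem[Ge]{Ge} A.~O.~Gelfond, \emph{Transcendental and algebraic numbers}, Dover, 1960.
\bibitem[Ja]{Ja} A.~Jaikin-Zapirain, \emph{The base change in the Atiyah and the L\"uck approximation conjectures}, Geom. Funct. Anal. 29 (2019).
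\bibitem[LV]{LV} D.~Lenz, I.~Veseli\'c, \emph{Hamiltonians on discrete structures: jumps of the integrated density of states and uniform convergence}, Math. Z. 263 (2009).
\bibitem[L\"u]{Lu} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).
\bibitem[Ma]{Ma} K.~Mahler, \emph{On some inequalities for polynomials in several variables}, J. London Math. Soc. 37 (1962).
\bibitem[McD]{McD} C.~McDiarmid, \emph{Concentration}, in: Probabilistic methods for algorithmic discrete mathematics, Springer, 1998.
\bibitem[PR]{PR} R.~Pollack, M.-F.~Roy, \emph{On the number of cells defined by a set of polynomials}, C. R. Acad. Sci. Paris 316 (1993).
\bibitem[SS]{SS} C.~Schumacher, F.~Schwarzenberger, \emph{Approximation of the integrated density of states on sofic groups}, Ann. Henri Poincar\'e 16 (2015); arXiv:1212.5207.
\bibitem[SSV]{SSV} C.~Schumacher, F.~Schwarzenberger, I.~Veseli\'c, \emph{Glivenko--Cantelli theory, Ornstein--Weiss quasi-tilings, and uniform ergodic theorems for distribution-valued fields over amenable groups}, Ann. Appl. Probab. 28 (2018).
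\bibitem[Th]{Th} A.~Thom, \emph{Sofic groups and diophantine approximation}, Comm. Pure Appl. Math. 61 (2008).
\bibitem[VC]{VC} V.~N.~Vapnik, A.~Ya.~Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. 16 (1971).
\bibitem[Ve]{Ve} G.~Veprev, \emph{Localization of eigenfunctions in amenable unimodular random networks}, arXiv:2606.17187.
\bibitem[Wa]{Wa} H.~E.~Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. 133 (1968).
\end{thebibliography}

\end{document}
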